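\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gabor Frames of Totally Positive Functions on Hexagonal and Other Non-separable Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a continuous integrable totally positive function. We prove that the Gabor system of $g$ on a rhombic lattice, for instance on the hexagonal lattice, is a frame if and only if the density of the lattice exceeds one. The symmetry of the lattice cannot be dropped: on almost every lattice of density two, some totally positive window fails to generate a frame. The positive result rests on a uniqueness theorem with alternating signs, which is an infinite-dimensional relative of a theorem on zeros of lacunary polynomials.
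\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} Gabor frame, frame set, totally positive function, hexagonal lattice, uniqueness set, sign changes}

\section{Introduction}

For a window $g\in L^2(\R)$ and a discrete set $\Lambda\subset\R^2$, consider the {\it Gabor system}
$$
\G(g,\Lambda):=\{g_{x,\omega}(t)=e^{2\pi i\omega t}g(t-x):(x,\omega)\in\Lambda\}.
$$
It is called a {\it frame} if, for some $A,B>0$,
$$
A\|F\|_2^2\le\sum_{(x,\omega)\in\Lambda}|\langle F,g_{x,\omega}\rangle|^2\le B\|F\|_2^2,\quad F\in L^2(\R).
$$
The {\it density} of a lattice $\Lambda=M\Z^2$ is $D(\Lambda):=|\det M|^{-1}$. A Gabor system on a lattice can be a frame only when $D(\Lambda)\ge1$. The {\it frame set problem} for a window $g$ comes in two versions, see \cite{G14}:

\begin{enumerate}
\item[(a)] ({\it Reduced frame set}) find the rectangular lattices $\Lambda=\al\Z\times\beta\Z$ for which $\G(g,\Lambda)$ is a frame;
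\item[(b)] ({\it Full frame set}) do the same without assuming that $\Lambda$ is rectangular.
\end{enumerate}

A kernel, or a matrix, is {\it totally positive} if all its minors, taken with increasing arguments, are non-negative. By a {\it totally positive function} we mean a non-trivial $g\in L^1(\R)$ for which the kernel $g(x-y)$ has this property. The Gaussian, the hyperbolic secant and $e^{-|t|}$ are examples. Two results form the background of this paper.

\medskip
(A) If $g$ is a Gaussian and $\Lambda$ is any lattice, then $\G(g,\Lambda)$ is a frame if and only if $D(\Lambda)>1$. This is due to Lyubarskii \cite{L}, and to Seip and Wallst\'en \cite{Se,SW}.

(B) If $g$ is a continuous totally positive function and $\Lambda$ is {\it rectangular}, then $\G(g,\Lambda)$ is a frame if and only if $D(\Lambda)>1$. This was recently proved by de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST}. Earlier cases include the hyperbolic secant \cite{JS}, functions of finite type \cite{GS}, functions of Gaussian type \cite{GRS} and rational densities \cite{G23}.

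\medskip
Non-rectangular lattices matter in practice. The hexagonal one, in particular, was proposed for signal transmission by Strohmer and Beaver \cite{SB}. However, little is known about problem (b). Besides (A), we mention the description of the lattices of rational density for the first Hermite function \cite{LST}, see also \cite{FP}. These results exploit the special behavior of Hermite functions under linear changes of the time-frequency plane. Totally positive functions have no such property: straightening a lattice multiplies the window by a chirp $e^{i\theta t^2}$, and positivity is lost. To our knowledge, it has not been known for any totally positive window other than the Gaussian whether (B) holds on the hexagonal lattice, or whether it can fail on some lattice.

\section{Statement of Problem and Results}

We study the following question: Does the density criterion (B) remain true on non-rectangular lattices?

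Call a lattice {\it symmetric} if it is invariant under $(x,\omega)\mapsto(x,-\omega)$. A symmetric lattice is either rectangular or {\it rhombic}, that is, of the form
$$
\Lambda_{\al,\beta}:=\{(\al j,\beta(l+j/2)):j,l\in\Z\},\quad \al,\beta>0.
$$
Here $D(\Lambda_{\al,\beta})=1/(\al\beta)$. The ratios $\al/\beta=\sqrt3/2$ and $\al/\beta=1/(2\sqrt3)$ give hexagonal lattices, and $\al/\beta=1/2$ gives the quincunx lattice. Since $\Lambda_{\al,\beta}$ contains $2\al\Z\times\beta\Z$, result (B) yields a frame when the density exceeds $2$. We obtain the sharp condition.

\begin{theorem}\label{t1}
Let $g$ be a continuous totally positive function. The system $\G(g,\Lambda_{\al,\beta})$ is a frame if and only if $\al\beta<1$.
\end{theorem}

Thus the density criterion holds on every symmetric lattice. For general lattices the answer to our question is negative.

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ with the following property. If a lattice $\Lambda$ of density $2$ contains a point $(x,\omega)$ with $0<|x\omega|<c_0$, then $\G(g,\Lambda)$ is not a frame for some even totally positive Schwartz function $g$.

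Such a point exists in almost every lattice of density $2$. It also exists in every non-symmetric lattice of density $2$ that is sufficiently close to a given symmetric one.
\end{theorem}

In particular, near a symmetric lattice of density $2$, the lattices of that density which serve all continuous totally positive windows are exactly the symmetric ones.

Theorem \ref{t1} grew out of a result of Kulikov, Ulanovskii and Zlotnikov \cite[Theorem 2]{KUZ}: if $0<t_1<\dots<t_N$, then a non-trivial real polynomial with $N$ terms cannot vanish at all the points $(-1)^jt_j$. Their idea is to split the polynomial into its even and odd parts. The alternating signs force these parts to have many positive zeros in total, while Descartes' rule bounds the number of zeros of each part.

The same alternation appears on a rhombic lattice. There, periodization leads to the matrix $((-1)^{jk}g(x_j-k))$. For $g(t)=e^{-\pi t^2}$ this is, up to diagonal factors, the Vandermonde matrix with nodes $(-1)^je^{2\pi x_j}$. In general, given a bounded sequence $c$, we set
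\begin{equation}\label{eo}
f_e(x):=\sum_{k\text{ even}}c_kg(x-k),\qquad f_o(x):=\sum_{k\text{ odd}}c_kg(x-k).
\end{equation}
Throughout the paper, $X=\{x_j\}_{j\in\Z}$ is a real sequence satisfying
\begin{equation}\label{gap}
0<\al_0\le x_{j+1}-x_j\le\al<1,\quad j\in\Z.
\end{equation}

\begin{theorem}\label{t3}
Let $g$ be a continuous totally positive function and let $X$ satisfy \eqref{gap}. If $c\in\ell^\infty(\Z)$ and
\begin{equation}\label{alt}
f_e(x_j)+(-1)^jf_o(x_j)=0,\quad j\in\Z,
\end{equation}
then $c=0$.
\end{theorem}

The difficulty is that the sums (\ref{eo}) are infinite, so Descartes' rule says nothing about their zeros on a bounded interval. We replace it by a local statement, Lemma \ref{ltwo}.

Section 3 collects the tools from total positivity, and Section 4 contains the proof of Theorem \ref{t3}. In Section 5 we derive a version of Theorem \ref{t1} for irregular sets. Section 6 is devoted to Theorem \ref{t2} and ends with a few remarks.

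\section{Auxiliary Lemmas}

We write $\hat g(\xi)=\int g(x)e^{-2\pi i\xi x}\,dx$ and normalize totally positive functions by $\hat g(0)=1$. By Schoenberg's theorem \cite{S51}, these functions are precisely those with
\begin{equation}\label{sch}
\hat g(\xi)=e^{-\gamma\xi^2-2\pi i\delta_0\xi}\prod_{\nu\ge1}\frac{e^{2\pi i\delta_\nu\xi}}{1+2\pi i\delta_\nu\xi},\qquad 0<\gamma+\sum_{\nu\ge1}\delta_\nu^2<\infty.
\end{equation}
Here $\gamma\ge0$, $\delta_0\in\R$, and $\delta_1,\delta_2,\dots$ is a finite (possibly empty) or infinite sequence of non-zero real numbers. So $g$ is a convolution of a Gaussian or a point mass with shifts of the one-sided exponentials
$$
e_\delta(x):=|\delta|^{-1}e^{-x/\delta}\,{\bf 1}_{\{x/\delta>0\}},\quad \delta=\delta_\nu.
$$
It is a probability density with variance $\gamma/(2\pi^2)+\sum_{\nu\geq1}\delta_\nu^2$, and $g(x)=O(e^{-b|x|})$ whenever $b|\delta_\nu|<1$ for all $\nu\geq 1$.

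We say that $g$ has {\it finite type} $N$ if $\gamma=0$ and the product has $N<\infty$ factors. Such a function is continuous exactly when $N\ge2$. In all other cases, including the Gaussian, we say that $g$ has {\it infinite type}.

\begin{proposition}{\rm(see \cite{K,P})}\label{p1}

{\rm(i)} If $K(x,y)=\int K_1(x,z)K_2(z,y)\,dz$, then
$$
\det[K(x_i,y_l)]=\int\limits_{z_1<\dots<z_n}\det[K_1(x_i,z_r)]\det[K_2(z_r,y_l)]\,dz_1\dots dz_n.
$$

{\rm(ii)} The determinant of a totally positive square matrix does not exceed the product of a diagonal entry and the complementary minor.

{\rm(iii)} A real linear combination of $n$ columns of a totally positive matrix has at most $n-1$ sign changes, zeros being ignored.
\end{proposition}

Let $B_\delta$ be the restriction of $e_\delta$ to $[-2,2]$. Then
\begin{equation}\label{bs}
B_\delta=e_\delta-e^{-2/|\delta|}e_\delta(\cdot-2\sgn\delta),\qquad e_\delta=\sum_{m\ge0}e^{-2m/|\delta|}B_\delta(\cdot-2m\sgn\delta).
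\end{equation}
The convolution $B=B_{\delta_1}*\dots*B_{\delta_N}$ is an {\it exponential B-spline}. Its support is an interval $[q,q+2N]$. We will use two forms of the Schoenberg--Whitney theorem.

\begin{proposition}\label{p2} Let $y_1<\dots<y_n$.

{\rm(i)} {\rm(\cite[Theorem 1]{ScW})} If $g$ has infinite type, then $\det[g(y_i-z_l)]>0$ either for all $z_1<\dots<z_n$ sufficiently far to the left, or for all $z_1<\dots<z_n$ sufficiently far to the right.

{\rm(ii)} {\rm(\cite[Chapter 9]{Schu})} The kernel $B(x-2k)$ is totally positive on $\R\times\Z$. If $N\geq2$, and integers $k_1<\dots<k_n$ satisfy $y_i-2k_i\in(q,q+2N)$ for every $i$, then $\det[B(y_i-2k_l)]>0$.
\end{proposition}

Denote by $V(g)$ the space of functions $\sum_kc_kg(\cdot-2k)$ with bounded real coefficients. Suppose that
\begin{equation}\label{phi}
g=e_{\delta_1}*\dots*e_{\delta_N}*h,\qquad \vp:=B_{\delta_1}*\dots*B_{\delta_N}*h,
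\end{equation}
where $h$ is a totally positive function or a point mass. By (\ref{bs}), every $f\in V(g)$ can be rewritten as
\begin{equation}\label{cd}
f=\sum_kc_kg(\cdot-2k)=\sum_kd_k\vp(\cdot-2k),\qquad d\in\ell^\infty,\quad c=p*d,
\end{equation}
with a fixed finitely supported sequence $p$. The passage from $g$ to $\vp$ is taken from \cite{KS}.

Our first lemma is a determinantal form of the theorem from \cite{KUZ} quoted above, which one recovers by taking $K=(t_i^{m_l})$ and splitting the exponents $m_l$ by parity.

\begin{lemma}\label{llap}
Let $K$ be a square matrix with rows numbered by consecutive integers. Split its columns into two groups $E$ and $O$, and assume that each group forms a totally positive matrix. Let $A$ be obtained from $K$ by multiplying the $i$-th entry of every column in $O$ by $(-1)^i$. Then
$$
|\det A|=\sum_R\det K_{R^c,E}\cdot\det K_{R,O},
$$
where $R$ runs over the sets of rows with $\#R=\#O$. All terms of the sum are non-negative.
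\end{lemma}

\begin{proof}
Apply Laplace's expansion along the columns in $O$. Up to a sign independent of $R$, the term corresponding to $R$ carries the sign $\prod_{i\in R}(-1)^i$. The same sign relates $\det A_{R,O}$ to $\det K_{R,O}$, so the two cancel.
\end{proof}

To make use of this formula, we need a lower bound for a single term.

\begin{lemma}\label{ldet}
Let $g$ have infinite type and let $1\le\ell<2$. There are a closed interval $I$ of length $\ell$ and $\kappa>0$ such that
\begin{equation}\label{det}
\det[g(y_i-2l)]_{i,l=1}^n\ge\kappa^n,\quad\text{whenever } n\in\N,\ y_i\in2i+I.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=(2-\ell)/2$ and $\theta=(\ell+\eta)/2<1$. Call $\psi$ {\it elementary} if it is either some $e_\delta$, or a centered Gaussian so narrow that $4\sum_{r\ge1}\psi(2r-\theta)\le\psi(\theta)$.

Let $\psi$ be elementary and let $I_0$ be a closed interval of length $\eta$. We claim that there are a closed interval $I$ of length $\ell$ and $\kappa_1>0$ such that
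\begin{equation}\label{el}
\det[\psi(y_i-z_l)]_{i,l=1}^n\ge\kappa_1^n,\quad y_i\in2i+I,\ z_l\in2l+I_0.
\end{equation}
The interval $I-I_0$ has length $2\theta<2$. If $\psi=e_\delta$, place it inside $(0,2)$ for $\delta>0$ and inside $(-2,0)$ for $\delta<0$. The matrix is then triangular, with diagonal entries bounded from below. If $\psi$ is a Gaussian, take $I-I_0=[-\theta,\theta]$. By Gershgorin's theorem, every eigenvalue then has modulus at least $\psi(\theta)/2$. As the determinant is non-negative, (\ref{el}) follows.

By (\ref{sch}), we can write $g=\psi_m*\dots*\psi_1*h$, $m\geq 1$, with elementary $\psi_i$ and a totally positive function $h$ of arbitrarily small variance. So we may assume that $\int_{I_0}h\ge3/4$ for some interval $I_0$ of length $\eta$. Gershgorin's theorem gives
\begin{equation}\label{int}
\int\limits_{z_i\in2i+I_0}\det[h(z_i-2l)]\,dz_1\dots dz_n=\det\Big[\int_{I_0}h(z+2i-2l)\,dz\Big]\ge2^{-n}.
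\end{equation}
By Proposition \ref{p1} (i), (\ref{el}) and (\ref{int}), the function $\psi_1*h$ satisfies an estimate of the form (\ref{det}). Integrating it over a subinterval of length $\eta$, we see that $\psi_1*h$ also satisfies (\ref{int}), with another interval and another constant. After $m$ such steps we arrive at $g$.
\end{proof}

Call a continuous function $\vp$ {\it admissible} if it decays exponentially, $\hat\vp(1/4)\ne0$, the kernel $\vp(x-2k)$ is totally positive on $\R\times\Z$, and its rows $(\vp(y-2k))_{k\in\Z}$, $y\in\R$, are linearly independent.

\begin{lemma}\label{ladm}
Let $g$ have infinite type and let $b>0$. One can choose $\vp$ in \eqref{phi} so that $\vp(x)=O(e^{-b|x|})$ and the functions $\vp_t(x):=e^{tx}\vp(x)$ are admissible for all $|t|<b$.
\end{lemma}

\begin{proof}
Include in (\ref{phi}) all factors with $|\delta_\nu|\ge1/(b+1)$. Then $h$, and hence $\vp$, is continuous and $O(e^{-b|x|})$. The kernel $\vp(x-2k)$ is totally positive by Propositions \ref{p1} (i) and \ref{p2} (ii). By (\ref{bs}), a linear relation between its rows would give a relation between the rows of $g(x-2k)$, which Proposition \ref{p2} (i) excludes. Passing to $\vp_t$ only multiplies rows and columns by positive numbers.

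Finally, $\hat\vp_t(1/4)=\hat\vp(\xi)$ with $\xi=1/4+it/(2\pi)$. We have $\hat h(\xi)\ne0$ by (\ref{sch}). By (\ref{bs}),
$$
(1+2\pi i\delta\xi)\hat B_\delta(\xi)=1+e^{-2/|\delta|+2t\sgn\delta}\ne0. \qedhere
$$
\end{proof}

The next lemma plays the role of Descartes' rule. It says that a function which changes sign too often on an interval must be small at one of the endpoints.

\begin{lemma}\label{ltwo}
Let $\vp$ be admissible, $\vp(x)=O(e^{-b|x|})$, and let $f=\sum_kd_k\vp(\cdot-2k)$ with a bounded real sequence $d$. Assume that $y_0<\dots<y_m$, that the numbers $(-1)^if(y_i)$ are all non-negative or all non-positive, and that
$$
2m\ge y_m-y_0+L+L'+2,\qquad L,L'\ge1.
$$
Then, with $C$ depending only on $\vp$ and $b$,
$$
|f(y_0)|\le C\|d\|_\infty e^{-bL}\quad\text{or}\quad|f(y_m)|\le C\|d\|_\infty e^{-bL'}.
$$
\end{lemma}

\begin{proof}
Choose a set $J$ of $m$ consecutive integers containing all $k$ with $y_0-L\le2k\le y_m+L'$. We will find numbers $\mu_i\ge0$, $\sum_{i=0}^m\mu_i=1$, such that the sequence $\Delta(k):=\sum_i(-1)^i\mu_i\vp(y_i-2k)$ vanishes on $J$ and
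\begin{equation}\label{had}
\begin{aligned}
|\Delta(k)|&\le\mu_0\,\vp(y_0-2k),&& k<\min J,\\
|\Delta(k)|&\le\mu_m\,\vp(y_m-2k),&& k>\max J.
\end{aligned}
\end{equation}

Assume first that all minors of the kernel $\vp(x-2k)$ are strictly positive. Let $\mu_i$ be the minor with columns $J$ and rows $y_r$, $r\ne i$. Then $\Delta(k)$ is the determinant with rows $y_0,\dots,y_m$ and columns $k,J$. It vanishes for $k\in J$, and (\ref{had}) follows from Proposition \ref{p1} (ii). It remains to divide by $\sum\mu_i$.

In general, convolve $\vp$ with a narrow Gaussian density. The minors of the Gaussian kernel are strictly positive, and the translates of $\vp$ are linearly independent. So, by Proposition \ref{p1} (i), all minors become strictly positive. Let the variance tend to zero and take a limit point of the normalized vectors $\mu$.

If $\mu_0=\mu_m=0$, then $\Delta\equiv0$ by (\ref{had}), contrary to the independence of the rows. Hence $\mu_0+\mu_m>0$. The assumption on signs and (\ref{had}) give
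\begin{align*}
\mu_0|f(y_0)|+\mu_m|f(y_m)|&\le\Big|\sum_i(-1)^i\mu_if(y_i)\Big|=\Big|\sum_kd_k\Delta(k)\Big|\\
&\le C\|d\|_\infty\big(\mu_0e^{-bL}+\mu_me^{-bL'}\big),
\end{align*}
and the lemma follows.
\end{proof}

We also need a sampling inequality. When $\vp$ is a totally positive function, it can be deduced from the Kadets-type theorem in \cite{DGLST}, and the first step of the proof is contained in \cite{VU}. Since our class is wider, we give a direct argument. The comparison with an alternating sum goes back to \cite{BFP} and was used for Gabor frames in \cite{G23}.

\begin{lemma}\label{lsam}
For every admissible $\vp$ there is a constant $C$ such that
$$
\|d\|_\infty\le C\sup_j\Big|\sum_kd_k\vp(x_j-2k)\Big|
$$
for every $X$ satisfying \eqref{gap} and every real sequence $d$ tending to zero at $\pm\infty$.
\end{lemma}

\begin{proof}
{\bf 1}. Set $\Phi(x):=\sum_k(-1)^k\vp(x-2k)$. Then $\Phi(x+2)=-\Phi(x)$ and
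$$
\int_0^2\Phi(x)e^{-\pi ix/2}\,dx=\hat\vp(1/4)\ne0.
$$
Pick $a$ with $\Phi(a)\ne0$, and suppose that $\Phi$ has two zeros in $(a,a+2)$. Given $n\geq2$, take $m\in\{2n,2n+1\}$ of the same parity as $n$. Let $y_0=a$, $y_m=a+2n$, and let $y_1,\dots,y_{m-1}$ be zeros of $\Phi$ between them. Lemma \ref{ltwo} with $L=L'=n-1$ shows that $|\Phi(a)|$ is exponentially small in $n$, which is absurd. So $\Phi$ has at most one zero modulo $2$. Hence $\Phi\ge\rho>0$ on some closed interval $I$ of length $1$.

{\bf 2}. We prove the inequality with $C=2/\rho$. It is enough to consider finitely supported $d$. After a shift and a normalization, $d_0=\|d\|_\infty=1$. Put $F=\sum_kd_k\vp(\cdot-2k)$ and suppose that $|F|<\rho/2$ on $X$. Choose points $y_k\in X\cap(2k+I)$.

Let $P$ be a large even number, with $d$ supported in $(-P/2,P/2)$. Define
$$
z_{k+rP}:=y_k+2rP,\quad -P/2\le k<P/2,\ r\in\Z.
$$
Then $z_k\in2k+I$, and so $(-1)^k\Phi(z_k)\ge\rho$ for all $k$. Since $F$ decays exponentially, we can fix $P$ so that for every $M\in\N$ the function $F_M:=\sum_{r=1}^MF(\cdot-2rP)$ satisfies $|F_M(z_k)|\le3\rho/4$, $k\in\Z$.

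Put $n=(M+1)P$. There is an integer $L$, independent of $M$, such that the sum $\Phi_n:=\sum_{k=-L}^{n+L}(-1)^k\vp(\cdot-2k)$ differs from $\Phi$ by less than $\rho/4$ at $z_0,\dots,z_n$. Therefore $\Phi_n-F_M$ has $n$ sign changes at these points. On the other hand, its coefficients with indices $P,2P,\dots,MP$ vanish, so it is a combination of at most $n+2L+1-M$ translates of $\vp$. For $M>2L$ this contradicts Proposition \ref{p1} (iii).
\end{proof}

Inequalities of this kind survive multiplication by a slowly varying weight. Indeed, let $\psi(x)=O(e^{-b|x|})$, and let $w>0$ be such that $\log w$ is Lipschitz with constant $\eta<b$. Then
\begin{equation}\label{w}
\sum_{k\in\Z}|w(x)-w(k)|\,|c_k\psi(x-k)|\le\varepsilon(\eta)\sup_kw(k)|c_k|,\quad x\in\R,
\end{equation}
where $\varepsilon(\eta):=\sup_x\sum_k(e^{\eta|x-k|}-1)|\psi(x-k)|\to0$ as $\eta\to0$.

\begin{lemma}\label{ldec}
Let $g$ have infinite type, let $X$ satisfy \eqref{gap}, and let $f=\sum_kc_kg(\cdot-2k)\in V(g)$. If $f(x_j)=O(e^{-a|x_j|})$ for every $a>0$, then $c_k=O(e^{-a|k|})$ for every $a>0$.
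\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $k\to+\infty$. Fix $b>0$. Take $\vp$ from Lemma \ref{ladm} and $d$ from (\ref{cd}). Let $t$ be the supremum of those $s\in[0,b)$ for which $e^{2sk}d_k$ is bounded. Since $c=p*d$ and $b$ is arbitrary, we only have to show that $t=b$.

Suppose that $t<b$. For small $\eta>0$ and $n\in\N$ set
$$
w(x):=\min\{e^{\eta x},e^{n-\eta x}\},\qquad d'_k:=w(2k)e^{2tk}d_k.
$$
By the definition of $t$, the sequence $d'$ tends to zero at $\pm\infty$. By (\ref{w}) with $\psi=\vp_t$,
$$
\Big|\sum_kd_k'\vp_t(x-2k)-w(x)e^{tx}f(x)\Big|\le\varepsilon(\eta)\|d'\|_\infty.
$$
Let $C$ be the constant from Lemma \ref{lsam} for $\vp_t$. Choose $\eta<b-t$ with $C\varepsilon(\eta)\le1/2$. Then
$$
\|d'\|_\infty\le2C\sup_je^{(t+\eta)x_j}|f(x_j)|<\infty.
$$
This bound does not depend on $n$. Hence $e^{2(t+\eta)k}d_k$ is bounded, a contradiction.
\end{proof}

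\section{Uniqueness sets with alternating signs}

We now prove Theorem \ref{t3}. We may assume that $c$ is real and that $\al\ge1/2$. Both $f_e$ and $f_o(\cdot+1)$ belong to $V(g)$, and (\ref{alt}) can be written as
\begin{equation}\label{sys}
\sum_k(-1)^{jk}c_kg(x_j-k)=0,\quad j\in\Z.
\end{equation}

\subsection*{Finite type}

Let $g$ have finite type $N\ge2$. Include all $N$ factors in (\ref{phi}), so that $\vp$ is a shifted exponential B-spline. Translating $g$ and $X$, we may assume that its support is $[0,2N]$. Applying (\ref{cd}) to $f_e$ and $f_o(\cdot+1)$, we get a bounded sequence $d$ with
\begin{equation}\label{sysb}
\sum_k(-1)^{jk}d_k\vp(x_j-k)=0,\quad j\in\Z.
\end{equation}
It is enough to show that $d=0$.

Fix $k_0\in\Z$. Choose $j_0$ with $x_{j_0}-k_0\in[2N-1,2N)$, and put $s_i:=x_{j_0+i}-(k_0+i)$. By (\ref{gap}), we have $1-\al\le s_i-s_{i+1}<1$. Let $n>0$ be the first index with $s_n\le1$. Then $0<s_i<2N$ for $0\le i\le n$.

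Since $s_0\ge2N-1$ and $s_n\le1$, the equations (\ref{sysb}) with $j_0\le j\le j_0+n$ involve only the unknowns $d_{k_0},\dots,d_{k_0+n}$. Apply Lemma \ref{llap} to this square system, with $E$ and $O$ the even and the odd columns. Consider the term in which $R$ consists of the rows $j_0+i$ with $k_0+i$ odd. The diagonal entries of both its minors are of the form $\vp(s_i)$, so this term is positive by Proposition \ref{p2} (ii). The system is therefore non-singular, and $d_{k_0}=0$.

\subsection*{Infinite type}

{\bf 1}. Put $u_j:=f_e(x_j)$ and $v_j:=f_o(x_j)=-(-1)^ju_j$. We claim that
\begin{equation}\label{fast}
|u_j|=|v_j|=O(e^{-a|x_j|})\quad\text{for every }a>0.
\end{equation}
We may assume that $u_{j_0}\ne0$ for some $j_0$. Choose signs $\epsilon_j=\pm1$ with $u_j=\epsilon_j|u_j|$, and set $\epsilon_j':=-(-1)^j\epsilon_j$. Then $v_j=\epsilon'_j|v_j|$. The key observation is that, at each step from $j$ to $j+1$, {\it exactly one} of the sequences $\epsilon$ and $\epsilon'$ changes sign.

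Let $j>j_0$ and $T:=x_j-x_{j_0}$. One of the two sequences has $m$ sign changes between $j_0$ and $j$, where
$$
2m\ge j-j_0\ge T/\al.
$$
Choose one index from each of its $m+1$ blocks of constant sign, the first being $j_0$ and the last being $j$. We obtain points $x_{j_0}=y_0<\dots<y_m=x_j$ at which $f_e$ or $f_o$ alternates in the sense of Lemma \ref{ltwo}.

Fix $b>0$, take $\vp$ from Lemma \ref{ladm}, and expand $f_e$ and $f_o(\cdot+1)$ as in (\ref{cd}). Fix $L\geq1$ so large that the first alternative in Lemma \ref{ltwo} fails at $x_{j_0}$ for both functions. This is possible because $|u_{j_0}|=|v_{j_0}|>0$. For large $j$ we can apply the lemma with $L'=(1/\al-1)T-L-2$. Whichever of the two functions alternates, we get
$$
|u_j|=|v_j|\le C'e^{-b(1/\al-1)T},
$$
with $C'$ independent of $j$. For $j<j_0$ the endpoints exchange their roles. As $b$ is arbitrary, (\ref{fast}) is proved.

{\bf 2}. Lemma \ref{ldec}, applied to $f_e$ and to $f_o(\cdot+1)$, now gives
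\begin{equation}\label{cfast}
c_k=O(e^{-a|k|})\quad\text{for every }a>0.
\end{equation}

{\bf 3}. Take $I=[q,q+2\al]$ and $\kappa$ from Lemma \ref{ldet} with $\ell=2\al$. For $i\in\Z$, let $j(i)$ be the smallest index of the same parity as $i$ with $x_{j(i)}\ge i+q$. Put $y_i:=x_{j(i)}$.

Since $x_{j(i)-2}<i+q$, we have $y_i\in i+I$. For the same reason, $x_{j(i)-1}<i+1+q$. Hence $j(i+1)>j(i)-1$, and by parity $j(i+1)>j(i)$. So the sequence $y_i$ is increasing.

By (\ref{sys}), the matrix $A:=((-1)^{ik}g(y_i-k))_{i,k\in\Z}$ satisfies $Ac=0$. Its entries decay exponentially off the diagonal, so it has a finite norm $\|A\|$ on $\ell^2$. Let $A_n$ be its section with $|i|,|k|\le n$. In Lemma \ref{llap}, keep only the term in which the odd rows go with the odd columns. By Lemma \ref{ldet},
$$
|\det A_n|\ge\det[g(y_i-k)]_{i,k\text{ even}}\cdot\det[g(y_i-k)]_{i,k\text{ odd}}\ge\kappa^{2n+1}.
$$
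Thus the smallest singular value of $A_n$ is at least $\kappa^{2n+1}\|A\|^{-2n}$. Separating the terms with $|k|\le n$ in the equation $Ac=0$, we obtain
$$
\Big(\sum_{|k|\le n}c_k^2\Big)^{1/2}\le\Big(\frac{\|A\|}{\kappa}\Big)^{2n+1}\Big(\sum_{|k|>n}c_k^2\Big)^{1/2}.
$$
By (\ref{cfast}), the right-hand side tends to zero as $n\to\infty$. Hence $c=0$, and Theorem \ref{t3} is proved. \qed

\section{Frame Property on Rhombic Lattices}

The sufficiency in Theorem \ref{t1} does not require equally spaced time shifts.

\begin{theorem}\label{t4}
Let $g$ be a continuous totally positive function and let $X$ satisfy \eqref{gap}. Then the system
$$
\{e^{2\pi i(l+j/2)t}g(t-x_j):j,l\in\Z\}
$$
is a frame in $L^2(\R)$. The frame bounds can be chosen to depend only on $g$, $\al_0$ and $\al$.
\end{theorem}

\begin{proof}
Periodization and Parseval's identity give
$$
\sum_{j,l}|\langle F,g_{x_j,l+j/2}\rangle|^2=\int\limits_0^1\sum_j\Big|\sum_k(-1)^{jk}F(s+k)g(s+k-x_j)\Big|^2ds.
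$$
The function $g(-\cdot)$ is totally positive, and $X-s$ satisfies (\ref{gap}). So it suffices to show that, for every continuous totally positive $g$, the matrices
$$
A_X:=((-1)^{jk}g(x_j-k))_{j,k\in\Z}
$$
are bounded above and below on $\ell^2$, uniformly over all $X$ satisfying (\ref{gap}). The upper bound follows from Schur's test. For the lower bound we use Beurling's method of weak limits, as in \cite{GRS}.

{\bf 1}. There is a constant $C$ such that
\begin{equation}\label{inf}
\|c\|_\infty\le C\|A_Xc\|_\infty,\quad c\in\ell^\infty,
\end{equation}
for all $X$ as above. Otherwise, we find $X^n$ and $c^n$ with $\|c^n\|_\infty=1$ and $\|A_{X^n}c^n\|_\infty\to0$. Replacing $x_j,c_k$ by $x_{j+2r}-2r',c_{k+2r'}$, where $r,r'\in\Z$, preserves these relations. So we may assume that $|c_0^n|+|c_1^n|\ge1/2$ and $|x_0^n|\le2$. Along a subsequence, $X^n\to X$ and $c^n\to c\neq0$ coordinatewise, and $X$ satisfies (\ref{gap}). Since $g$ is continuous and decays exponentially, $A_Xc=0$. This contradicts Theorem \ref{t3}.

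{\bf 2}. Let $c\in\ell^2$ and $m\in\Z$. Apply (\ref{inf}) to the sequence $w(k)c_k$, where $w(x)=e^{-\eta|x-m|}$. By (\ref{w}), if $C\varepsilon(\eta)\le1/2$, then
$$
|c_m|^2\le4C^2\sup_jw(x_j)^2|(A_Xc)_j|^2\le4C^2\sum_je^{-2\eta|x_j-m|}|(A_Xc)_j|^2.
$$
Summation over $m$ gives $\|c\|_2\le C'\|A_Xc\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Dilations preserve total positivity, so we may take $\beta=1$. If $\al<1$, apply Theorem \ref{t4} with $x_j=\al j$.

Conversely, multiplication by $e^{-\pi it^2/(2\al)}$ transforms $\G(g,\Lambda_{\al,1})$, up to unimodular factors, into a Gabor system on $\al\Z\times\Z$. Its window is continuous and decays exponentially. Such a system is not a frame for $\al>1$ by the density theorem, and for $\al=1$ by the amalgam Balian--Low theorem, see \cite[Sections 7.5 and 8.4]{G01}.
\end{proof}

\section{Frame Property on Non-symmetric Lattices}

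Our counterexamples are the convolutions
$$
g_{a,z}:=e^{-a|\cdot|}*H_z,\qquad H_z(t):=(4\pi z)^{-1/2}e^{-t^2/(4z)},\quad a>0,\ \re z>0.
$$
These are even Schwartz functions, and they are totally positive when $z$ is real. As in \cite{LN,Le}, we use the parity of the window to produce simultaneous zeros of the Zak transform.

\begin{proof}[Proof of Theorem \ref{t2}]
{\bf 1}. Let $(x,\omega)\in\Lambda$ and $\sigma:=x\omega\neq0$. We may assume that this point is primitive in $\Lambda$ and, after a dilation, that it equals $(\sigma,1)$. Put $\tau:=-\sigma/(4\pi)$.

The unitary Fourier multiplier $e^{\pi i\sigma\xi^2}$ takes $g_{a,s}$, $s>0$, to $g_{a,s+i\tau}$. It acts on the lattice by $(x,\omega)\mapsto(x-\sigma\omega,\omega)$. The new lattice has density $2$ and contains the primitive point $(0,1)$, so it equals $\{(j/2,l+\theta j):j,l\in\Z\}$ for some $\theta\in\R$. Multiplying by $e^{-2\pi i\theta t^2}$, we see that $\G(g_{a,s},\Lambda)$ is a frame if and only if $\G(F,\frac12\Z\times\Z)$ is, where
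$$
F(t):=e^{-2\pi i\theta t^2}g_{a,z}(t),\qquad z=s+i\tau.
$$

Let $ZF(x,\omega)=\sum_kF(x-k)e^{2\pi ik\omega}$ be the Zak transform. The latter system is a frame only if $ZF(x,\omega)$ and $ZF(x-1/2,\omega)$ have no common zero \cite[Section 8.3]{G01}. Since $F$ is even,
$$
ZF(1/4,0)=ZF(-1/4,0)=\sum_{m\ge0}F(t_m)=:S,\qquad t_m:=\frac14+\frac m2.
$$
It remains to find, for every small $\tau\ne0$ and every $\theta$, numbers $a,s>0$ with $S=0$.

{\bf 2}. Completing the square, we obtain
$$
2e^{-a^2z}g_{a,z}(t)=e^{-at}\erfc\zeta_-(t)+e^{at}\erfc\zeta_+(t),\qquad\zeta_\pm(t):=\frac{2az\pm t}{2\sqrt z},
$$
where $\erfc\zeta=\frac2{\sqrt\pi}e^{-\zeta^2}\int_0^\infty e^{-2\zeta u-u^2}du$. We will use the relations
\begin{equation}\label{erf}
|\erfc\zeta|\le\frac{|e^{-\zeta^2}|}{\sqrt\pi\,\re\zeta}\quad(\re\zeta>0),\qquad\erfc(-\zeta)=2-\erfc\zeta.
\end{equation}

The entire function $\erfc$ has infinitely many zeros. They are non-real and come in conjugate pairs \cite[Section 7.13]{N}. Fix a closed disc $D$ in the upper half-plane such that $\erfc(w/\sqrt8)$ vanishes at its center and not on its boundary. If $\tau<0$, replace $D$ by the conjugate disc. For $w\in D$ define
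$$
a:=\Big(\frac{\im w}{8\tau}\Big)^{2/3},\qquad z:=\frac1{8a}\Big(1+\frac w{\sqrt a}\Big).
$$
Then $\im z=\tau$. As $\tau\to0$, we have $a\to\infty$ uniformly on $D$, so $s=\re z>0$ for small $\tau$. Also,
$$
\zeta_\pm(t)=\sqrt{2a}\,\Big(\frac14\pm t+\frac w{4\sqrt a}\Big)\Big(1+\frac w{\sqrt a}\Big)^{-1/2},\qquad\zeta_+^2=\zeta_-^2+2at.
$$
In particular, $\re\zeta_+(t_m)\ge\sqrt a/2$ for all $m\geq0$ when $\tau$ is small. So (\ref{erf}) gives
$$
2e^{a/4-a^2z}g_{a,z}(t_m)=e^{-am/2}\Big(\erfc\zeta_-(t_m)+O\big(a^{-1/2}\,|e^{-\zeta_-(t_m)^2}|\big)\Big).
$$

For $m=0$ we have $\zeta_-(t_0)\to w/\sqrt8$. For $m\ge1$ we have $\zeta_-(t_m)=-m\sqrt{a/2}\,(1+O(a^{-1/2}))$, uniformly in $m$. By (\ref{erf}), the right-hand side is then $O(e^{-am/2})$. Summing over $m$, we conclude that
$$
2e^{a/4-a^2z+2\pi i\theta t_0^2}\,S\longrightarrow\erfc(w/\sqrt8),\quad\tau\to0,
$$
uniformly in $w\in D$ and $\theta\in\R$.

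The left-hand side is a continuous function of $w\in D$. If $|\tau|$ is smaller than an absolute constant, this function has the same non-zero winding number along $\partial D$ as the limit. Hence it vanishes somewhere in $D$. This proves the first statement.

{\bf 3}. Let $\Lambda$ be generated by $(x_1,\omega_1)$ and $(x_2,\omega_2)$. For almost every lattice, $\vartheta:=x_1/x_2$ is irrational and has unbounded partial quotients. Then there are integers $n\to\infty$ and $m$ with $n|n\vartheta+m|\to0$. The corresponding points of $\Lambda$ satisfy
$$
x=x_2(n\vartheta+m)\ne0,\qquad \omega/n\to\omega_1-\vartheta\omega_2\ne0.
$$
So $x\omega\to0$, and $x\omega\ne0$ for large $n$.

Finally, a symmetric lattice is generated by two vectors lying on the coordinate axes, together with their half-sum in the rhombic case. If a small perturbation keeps both vectors on the axes, the lattice stays symmetric. Otherwise one of them becomes a point with $0<|x\omega|<c_0$.
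\end{proof}

\begin{remark}
The adjoint of a rhombic lattice is rhombic, and so is its rotation by a right angle. By the duality principle \cite[Section 7.4]{G01}, Theorem {\rm\ref{t1}} therefore shows that $\G(g,\Lambda_{\al,\beta})$ is a Riesz sequence if and only if $\al\beta>1$. Both statements also hold for $\hat g$, for example for the window $1/(1+t^2)$.
\end{remark}

\begin{remark}
Theorems {\rm\ref{t1}} and {\rm\ref{t2}} do not classify all lattices. The window in Theorem {\rm\ref{t2}} depends on the lattice, and we have not determined the full frame set of an individual window such as the hyperbolic secant. We also do not know whether some non-symmetric lattice $\Lambda$ has the property that all its multiples $s\Lambda$ of density greater than one give frames for all continuous totally positive windows. By Theorem {\rm\ref{t2}}, the non-zero values of $|x\omega|$ on such a lattice would have to be at least $2c_0/D(\Lambda)$.
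\end{remark}

\end{document}
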